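# Exact Sample Complexity of Sparse Recovery with Linear and Nonlinear Observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** An outcome depends, through a symmetric channel, on an unknown set of $K$ out of $N$ IID variables. We determine the number of samples needed to recover this set exactly, up to a factor $1+o(1)$, when $K$ grows with $N$. The answer is one single-letter formula, built from the Chernoff exponents of tests for the membership of a single variable. It holds under two moment conditions on the information density of one sample. In particular, it holds for every channel with a bounded output alphabet and non-vanishing mutual information, for all $K\le N^{1-c}$. Below the threshold the error probability tends to one. A second theorem allows unknown coefficients from a finite set. As applications we obtain exact thresholds, for all $K=N^\theta$, in linear regression, noisy 1-bit compressive sensing, and group testing with an arbitrary response to the number of defectives.

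## I. Introduction

We observe $T$ independent samples of $N$ IID variables $X_1,\dots,X_N$ and an outcome $Y$. Only the $K$ variables in an unknown set $S$ affect the outcome:
$$P(Y\mid X,S)=W(Y\mid X_S).$$
The task is to find $S$. Aksoylar, Atia and Saligrama [1] viewed this as channel coding and related the sample complexity to
$$\max_{1\le i\le K}\frac{\log\binom{N-K}{i}}{I_i},\tag{1}$$
where $I_i$ is the mutual information between $Y$ and $i$ of the relevant variables, given the others. Their main theorem shows that (1) is exact for fixed $K$. For growing $K$ they prove sufficiency up to an unspecified constant, under regularity conditions and with an extra entropy term for latent coefficients.

That constant cannot be $1$ in general. When $K$ is large, some relevant variables look irrelevant by chance, and mutual information does not measure these large deviations. We show that the exact threshold is
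$$\boxed{\;T^*=\max_{1\le i\le K}\ \inf_{0<s<1}\ \frac{(1-s)\log\binom Ki+s\log\binom Ni}{c_1(s)+\dots+c_i(s)}\;}\tag{2}$$
Here $c_m(s)$ is the Chernoff exponent of the following test. We see $Y$ and all but $m$ of the relevant variables, and must decide whether one further variable is among the missing $m$ or is irrelevant. As $s\to0$, the denominator is asymptotic to $sI_i$. Deleting $\log\binom Ki$ from (2) therefore gives back (1), with $N$ in place of $N-K$.

Theorems IV.1 and V.1 prove that the optimal error probability tends to $1$ for $T\le(1-\varepsilon)T^*$ and to $0$ for $T\ge(1+\varepsilon)T^*$.

**Linear channels:** With Gaussian variables and $K=N^\theta$, the term $i=1$ of (1) must be multiplied by $(1+\sqrt\theta)^2$.

**Nonlinear channels:** No algebraic structure or smoothness is required of $W$. It may be noiseless, non-monotone, or sensitive to every variable.

**Latent coefficients:** Theorem V.2 gives the exact threshold when each relevant variable has an unknown label from a finite set. It needs an additional convergence assumption, which we verify in the applications.

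## II. Related Work and Summary of Contributions

### A. Linear Model

Bounds of the right order go back to Wainwright [3], and sharp constants for fixed $K$ to Jin, Kim and Rao [4]. Reeves, Xu and Zadik [5] found the sharp transition for approximate recovery of sufficiently sparse binary vectors at high SNR. The factor $(1+\sqrt\theta)^2$ is known from the Gaussian sequence model [6]; see [7] for random designs. Mazumdar and Sangwan [8] give nearly matching bounds for exact recovery of binary vectors, and bounds of the right order for 1-bit and logistic observations.

### B. Nonlinear Models & Unifying Frameworks

The channel coding approach originates in group testing [9], [10]. The closest general result is that of Scarlett and Cevher [2], who prove information-spectrum bounds for arbitrary symmetric models. Their bounds meet in several regimes, but not in general when $K=N^\theta$.

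In that regime, exact thresholds have been found one model at a time. For the Bernoulli design they are known for noiseless group testing [11], [12] and for symmetric noise (Chen and Scarlett [13]). For constant-column or spatially coupled designs they are known for binary noise [14] and for noiseless threshold tests [15], [16]. Noisy threshold tests are raised as a further problem in [15]. These last designs are not IID and lie outside our setting. Thresholds that combine a global condition with a local Chernoff condition also occur in community detection [17], [18].

### C. Key Insights & New Bounds

**A few hidden variables give the converse.** Discarding a small block of columns costs little information. It also makes the number of relevant variables among the other columns uncertain. The posterior entropy is then at least a sum of entropies of binary tests, as in the EXIT-function method [19].

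**Two posterior samples give achievability.** Suppose two samples from the posterior disagree on $i$ variables. Those variables must be plausible both as relevant and as irrelevant. Exchangeability of the two samples, used in planted problems for instance in [20], turns this into a single-letter inequality.

**Intermediate scales matter.** The maximum in (2) can require $i\approx N^a$ with $0<a<\theta$. A formula with only a global term and a single-swap term is therefore false in general (Section V-B).

We also use Gallager's bound [21], the change of measure of [22], the tilting argument of [23], the withholding of columns from [18], and rejection sampling as in [24]. The test with $m=K$ is the separate testing of inputs of Malyutov and Mateev [25].

## III. Problem Setup

**Notation.** Logarithms are natural. The letter $C$ denotes constants independent of $N$ and $i$, and "whp" means with probability tending to one. We write $D(\cdot\|\cdot)$ for relative entropy, $H_b$ for binary entropy, and
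$$h^2(P,P')=\tfrac12\int(\sqrt{dP}-\sqrt{dP'})^2\le\tfrac12D(P\|P'),\qquad g_s(P,P')=1-\int(dP)^{1-s}(dP')^s .$$
If $r=dP/dP'$, then $g_s(P,P')=\mathbb E_{P'}\psi_s(r)$, where $\psi_s(r)=(1-s)r+s-r^{1-s}$. For $s\in[s_0,1-s_0]$, the functions $\psi_s(r)$ and $(\sqrt r-1)^2$ agree up to factors depending only on $s_0$.

**Model.** We assume the following; $K$, $Q$ and $W$ may depend on $N$.

- (A1) $S$ is uniform among the $K$-subsets of $[N]$, with $1\le K\le N/2$.
- (A2) The entries of the $T\times N$ matrix $\mathbf X$ are IID with law $Q$ on a standard Borel space, independently of $S$.
- (A3) The entries of $\mathbf Y$ are conditionally independent with laws $W(\cdot\mid X^{(t)}_S)$. The kernel $W$ is invariant under permutations of its $K$ arguments.

Let $P_e(T)$ be the least average probability of failing to recover $S$. A sequence $T^\circ$ is a *threshold* if, for every fixed $\varepsilon\in(0,1)$, $P_e(T)\to1$ for $T\le(1-\varepsilon)T^\circ$ and $P_e(T)\to0$ for $T\ge(1+\varepsilon)T^\circ$.

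**Information densities.** Consider one sample with $S=[K]$, and suppose $I=I(X_S;Y)\in(0,\infty)$. Put $U_m=(Y,X_{m+1},\dots,X_K)$. Let $w_m=w_m(U_m)$ be the conditional density of $Y$ given $X_{m+1},\dots,X_K$, with respect to its marginal law $P_Y$. Thus $w_K=1$. Set
$$\imath=\log w_0,\qquad r_m=w_{m-1}/w_m,\qquad I_i=\mathbb E\log(w_0/w_i).$$
The error exponent of [1] is defined by
$$e^{-E_i(\rho)}=\mathbb E\Big(\int (w_0/w_i)^{1/(1+\rho)}\,dQ^i\Big)^{1+\rho},$$
where the integral is over the first $i$ variables.

**Membership tests.** Let $P_1^m$ be the law of $(U_m,X_m)$, and $P_0^m$ the product of its two marginals. Their likelihood ratio is $r_m$. Define
$$g_m(s)=g_s(P_1^m,P_0^m)=1-\mathbb E\,r_m^{-s},\qquad c_m(s)=-\log(1-g_m(s)),\qquad C_i(s)=\sum_{m\le i}c_m(s).$$
Each $c_m$ is concave and nonnegative. By symmetry and data processing, $c_m(s)$ and $\mathbb E\log r_m$ are nonincreasing in $m$. Hence
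$$C_i(s)/i\ \text{ and }\ I_i/i\ \text{ are nonincreasing in } i,\qquad C_i(s)\le sI_i,\qquad \lim_{s\downarrow0}C_i(s)/s=I_i.\tag{3}$$
Write $a_i=\log\binom Ki$ and $b_i=\log\binom Ni$. Let $T_i$ be the infimum in (2), so that $T^*=\max_iT_i$ and $T_K=b_K/I$. Put
$$\Lambda=T^*I/K\ \ge\ \log(N/K).$$

**Moment conditions.** We assume:

- (H1) $\mathbb E\,\imath^2\le B_0I$ for a constant $B_0$.
- (H2) $\mathbb E\,e^{\imath/L}\le2$ for some $L=L(N)\ge1$ such that $\ell:=30L\log(N+1/I)$ satisfies $\log\ell=o(\Lambda)$.

Note that $I\le\min(B_0,L)$ and $\Lambda\to\infty$.

**Remark III.1.** Condition (H2) holds if $K\le N^{1-c}$, $L=N^{o(1)}$ and $I\ge N^{-O(1)}$.

If $Y$ takes at most $q_0$ values, then $\mathbb Ee^{\imath}\le q_0$ and $\mathbb Ee^{-\imath}\le1$. So for bounded $q_0$ and $I$ bounded away from zero, both conditions hold whenever $\log(N/K)/\log\log N\to\infty$. They hold for all $K\le N/2$ if also $c_1(1/2)=O(1/K)$, because $T_1\ge\log K/(2c_1(1/2))$.

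The next two lemmas are proved in Appendix A.

**Lemma III.1.** *For every $\varepsilon'>0$ there is $s\in(0,1)$, depending only on $\varepsilon'$ and $B_0$, such that*
$$C_K(s)\ge(1-\varepsilon')sI,\qquad E_i(s)\ge(1-\varepsilon')s\,\tfrac iK\,I\quad\text{for all }i.$$

With (3), this gives $T^*=O(K\log N/I)$ and $\Lambda=O(\log N)$.

Call $\Delta$ a *log-ratio* if $\Delta=\log(w'(Y)/w''(Y))$, where $w'$ and $w''$ are conditional densities of $Y$ given σ-fields $\mathcal F'\supset\mathcal F''$. Both σ-fields must lie in one given which $Y$ has law $W(\cdot\mid X_S)$.

**Lemma III.2.** *Every log-ratio satisfies $\mathbb Ee^{-\Delta}\le1$ and $\mathbb P(\Delta>3y)\le4e^{-y/L}$ for $y\ge0$. Put $\zeta=(N+1/I)^{-8}$, so that $KT^*\zeta\to0$. For large $N$,*
$$\mathbb E[\Delta^2;\Delta>\ell]\le\zeta,\qquad \mathbb E\Delta\le C\ell\,(1-\mathbb Ee^{-\Delta/2})+\zeta,\qquad \mathbb E\Delta^2\le C\ell\,\mathbb E\Delta+\zeta .$$
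*In particular,*
$$I_i\le C\ell\,C_i(1/2)+K\zeta,\qquad I_i\le C\ell\,E_i(1)+\zeta.\tag{4}$$

**Scales.** For a given $i$, put
$$u=\log(K/i),\qquad\lambda=\log(N/i),\qquad\tau(s)=(1-s)u+s\lambda=u+s\log(N/K).$$
Then
$$i\,\tau(s)\le(1-s)a_i+sb_i\le i\,(\tau(s)+1).\tag{5}$$
We can always move $s$ away from the endpoints. For $\tilde s=(1-2s_0)s+s_0\in[s_0,1-s_0]$, concavity gives
$$C_i(\tilde s)\ge(1-2s_0)C_i(s),\qquad\tau(\tilde s)\le\tau(s)+s_0\lambda.\tag{6}$$
Given a constant $\delta>0$, call $i$ *large* if $u<\delta\Lambda$ and *local* otherwise. Uniformly over local $i$,
$$\delta\Lambda\le u\le\tau(s)\le\lambda\le(1+1/\delta)u,\qquad\log N\le\ell=e^{o(u)},\qquad i\lambda/T^*=e^{-u}\lambda I/\Lambda\to0.\tag{7}$$

## IV. Necessary Conditions for Recovery

**Theorem IV.1.** *Assume (H1) and (H2), and fix $\varepsilon\in(0,1)$. If $T\le(1-\varepsilon)T^*$, then $P_e(T)\to1$.*

The main step is an entropy bound that needs no moment condition.

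**Lemma IV.1.** *For $1\le i\le K/20$,*
$$H(S\mid\mathbf X,\mathbf Y)\ge\frac1{16}\int\min\big\{K\,(P_1^i)^{\otimes T},\,N\,(P_0^i)^{\otimes T}\big\}-10\,TI_i .$$

*Proof.* Fix $F\subset[N]$ with $|F|=\lceil8iN/K\rceil\le N/2$. Let $J=[N]\setminus F$, $\xi_k=\mathbf 1\{k\in S\}$ and $\mathcal D=(\mathbf Y,\mathbf X_J)$. Then
$$H(S\mid\mathbf X,\mathbf Y)\ge H(\xi_J\mid\mathcal D)-I(\xi_J;\mathbf X_F\mid\mathcal D).$$
Since $\mathbf X_F$ is independent of $S$, the last term is at most $I(\mathbf X_F;\mathcal D\mid S)=T\,\mathbb EI_{|S\cap F|}$. By (3), $I_n\le(1+n/i)I_i$, so this is at most $10TI_i$.

Next, the chain rule gives
$$H(\xi_J\mid\mathcal D)\ge\sum_{k\in J}H(\xi_k\mid\xi_{J\setminus k},\mathcal D).$$
The vector $\xi_{J\setminus k}$ determines $n=|S\cap(F\cup\{k\})|$. Given this vector, $\xi_k=1$ has probability $n/(|F|+1)$. Deciding $\xi_k$ from $\mathcal D$ is then exactly the test of $(P_1^n)^{\otimes T}$ against $(P_0^n)^{\otimes T}$.

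The variable $n$ is hypergeometric with mean at least $8i$. By Chebyshev's inequality, it lies between $1/2$ and $3/2$ times its mean with probability at least $1/2$. In that case $n\ge i$, and the prior probability lies in $[K/(2N),3/4]$. By data processing, the Bayes error is then at least $1/(4N)$ times the integral in the lemma. Conditional entropy is at least the Bayes error. Summing over the at least $N/2$ values of $k$ proves the lemma. ∎

*Proof of Theorem IV.1.* We may take $T=\lfloor(1-\varepsilon)T^*\rfloor$. Take $s$ from Lemma III.1 with $\varepsilon'=\varepsilon/8$, and let $\delta=\varepsilon's$. Choose $i$ with $T_i=T^*$.

**Case 1: $i$ is large.** By (3), (5) and Lemma III.1,
$$(1-\varepsilon')\Lambda\le(u+1)/s+\log(N/K).$$
Hence $\log(N/K)\ge(1-3\varepsilon')\Lambda$ for large $N$, and $TI\le(1-\varepsilon/2)b_K$.

Change to the measure under which $\mathbf Y$ is independent of $(S,\mathbf X)$. For every decoder this gives
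$$\mathbb P(\hat S=S)\le\mathbb P\Big(\sum_t\imath_t>y\Big)+e^{y-b_K}.\tag{8}$$
Take $y=(1-\varepsilon/4)b_K$. The sum has mean $TI$ and variance at most $B_0b_K$, so both terms tend to zero.

**Case 2: $i$ is local.** Put $T'=\lfloor(1-\varepsilon/2)T^*\rfloor$, and let $H_t$ be the entropy of $S$ given $t$ samples. We first show that $H_{T'}$ is large. By (5), for every $s\in(0,1)$,
$$T'c_i(s)\le T'C_i(s)/i\le(1-\varepsilon/2)(\tau(s)+1).\tag{9}$$
Let $\mu_1=K(P_1^i)^{\otimes T'}$ and $\mu_0=N(P_0^i)^{\otimes T'}$. The function
$$\Psi(s)=\log\int\mu_1^{1-s}\mu_0^s=\log i+\tau(s)-T'c_i(s)$$
is convex and lies between $\log i+\varepsilon u/2-1$ and $\log i+\lambda$.

Let $s$ minimize $\Psi$ on $[s_0,1-s_0]$, where $s_0\le1/4$. Under the probability measure $e^{-\Psi(s)}\mu_1^{1-s}\mu_0^s$, the variable $Z=\log(\mu_0/\mu_1)$ has mean $\Psi'(s)$ and variance $\Psi''(s)$. Jensen's inequality gives
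$$\begin{aligned}\log\int\min\{\mu_1,\mu_0\}&=\Psi(s)+\log\mathbb E\,e^{-\max\{sZ,-(1-s)Z\}}\\&\ge\Psi(s)-\max\{s\Psi'(s),-(1-s)\Psi'(s)\}-\sqrt{\Psi''(s)}.\end{aligned}$$
At an interior minimum, $\Psi'(s)=0$. At an endpoint, comparison with $\Psi(1/2)$ gives $|\Psi'(s)|\le4\lambda$, and the sign of $\Psi'(s)$ makes the middle term at most $4s_0\lambda$.

Also, $r^{1-s}\log^2r\le C(\sqrt r-1)^2$, and $g_i(s)\to0$ by (7) and (9). Therefore $\Psi''(s)\le CT'g_i(1/2)=O(\lambda)$. For a small constant $s_0$ we conclude that
$$\int\min\{\mu_1,\mu_0\}\ge i\,e^{\varepsilon u/4}.$$
By (4), (7) and (9), $T'I_i\le i\,e^{o(u)}$. Lemma IV.1 now yields $H_{T'}\ge e^{\varepsilon u/5}$.

It remains to pass from entropy to error probability. The sequence $H_t$ is nonincreasing and $H_0\le N$. So some $t\in(T,T']$ satisfies
$$\log(H_{t-1}/H_t)\le3\log N/(\varepsilon T^*)=o(1).$$
For this $t$, we have $t(H_{t-1}-H_t)\le6H_t\log N/\varepsilon$.

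Let $\mathcal Z$ be minus the logarithm of the posterior probability of the true $S$ given $t$ samples. Let $\mathcal Z_j$ be the same quantity without sample $j$. By Bayes' rule, $\mathcal Z_j-\mathcal Z$ is a log-ratio, and its mean is $H_{t-1}-H_t$. Given $S$, the samples are independent and the law of $\mathcal Z$ does not depend on $S$. The Efron–Stein inequality [26, Ch. 3] and Lemma III.2 therefore give
$$\operatorname{Var}\mathcal Z\le\sum_{j\le t}\mathbb E(\mathcal Z_j-\mathcal Z)^2\le C\ell H_t\log N+o(1)=o(H_t^2).$$
Any decoder using $t$ samples succeeds with probability at most $\mathbb P(\mathcal Z\le H_t/2)+e^{-H_t/2}$, which tends to zero. The same then holds for $T<t$ samples. ∎

## V. Sufficient Conditions for Recovery

**Theorem V.1.** *Assume (H1) and (H2), and fix $\varepsilon\in(0,1)$. If $T\ge(1+\varepsilon)T^*$, then $P_e(T)\to0$. Hence $T^*$ is a threshold.*

Let $S'$ be a sample from the posterior distribution of $S$, and put $p_i=\mathbb P(|S\setminus S'|=i)$. Then $P_e(T)\le\sum_{i\ge1}p_i$. The pair $(S,S')$ is exchangeable given the data. We use two bounds on $p_i$. The first is Gallager's bound, as in [1].

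**Lemma V.1.** *For $0<\rho\le1$, we have $p_i\le2\exp\big(a_i+\rho b_i-TE_i(\rho)\big)$.*

*Proof.* By exchangeability, $p_i$ is at most twice the probability that some set at distance $i$ is at least as likely as $S$. Fix the $i$ deleted elements, and condition on $(\mathbf X_S,\mathbf Y)$. Bound the probability by the $\rho$-th power of the expected sum, over the inserted sets, of the likelihood ratios raised to the power $1/(1+\rho)$. Averaging gives at most $e^{\rho b_i-TE_i(\rho)}$. Finally, sum over the $e^{a_i}$ deleted sets. ∎

The second bound is the new step.

**Lemma V.2.** *Fix $\delta>0$ and $\eta,s_0\in(0,1/2)$, and let $T^*\le T\le3T^*$. Uniformly over local $i$ and $s\in[s_0,1-s_0]$, with $m=\lceil ie^{\eta u}\rceil$,*
$$p_i\le\exp\big(-i\min\{\lambda,\ Tc_m(s)-\tau(s)-o(\lambda)\}\big).$$

Its proof uses two elementary facts, proved in Appendix B.

**Lemma V.3.** *Fix $s_0,\omega\in(0,1/2)$. There are constants $\Gamma,C$ with the following property. Let $s\in[s_0,1-s_0]$, $P_1\ll P_0$ and $g=g_s(P_1,P_0)$. Let $\phi$ be $\log(dP_1/dP_0)$ clipped to $[-\Gamma,\Gamma]$, and put*
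$$\Phi(P)=(1-s)\big(1-\mathbb E_Pe^{-s\phi}\big)+s\big(1-\mathbb E_{P_0}e^{(1-s)\phi}\big).$$
*Then for all probability measures $P,P'$:*

*(a) $\;g_s(P,P_0)\ge\Phi(P)\ge(1-\omega)g-Ch^2(P,P_1)$;*

*(b) $\;(1+\omega)\big[(1-s)D(P\|P_1)+sD(P'\|P_0)\big]\ge(1-\omega)g-Ch^2(P,P')$.*

**Lemma V.4.** *Let $A$ be a random $i$-subset of a $K$-set, and $M$ a uniformly chosen $m$-subset containing $A$. For every $\Gamma\ge e^2$,*
$$h^2(\mathrm{law}(M),\mathrm{unif})\le\Big(\frac4{\log\Gamma}+\frac{2\Gamma i}m\Big)D(\mathrm{law}(A)\|\mathrm{unif}).$$

*Proof of Lemma V.2.* We may assume that $\kappa=\log(1/p_i)\le i\lambda$. We must then show
$$Tc_m(s)\le\tau(s)+\kappa/i+o(\lambda).\tag{10}$$

**Step 1: reduction to one sample.** Condition on $|S\setminus S'|=i$, and write $A=S\setminus S'$ and $B=S'\setminus S$. Let $\pi$ be the conditional law of $(S,A,B,X,Y)$, where $(X,Y)$ is a uniformly chosen one of the $T$ samples. Let $\pi^\circ$ be the law under which $S$ is uniform, $A\subset S$ and $B\subset S^c$ are independent uniform $i$-sets, and $(X,Y)$ is an independent sample from the model with support $S$. Then
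$$\begin{aligned}D(\pi_{S,A,X,Y}\|\pi^\circ_{S,A,X,Y})&\le\alpha:=(a_i+\kappa)/T,\\ D(\pi_{S,B,X,Y}\|\pi^\circ_{S,B,X,Y})&\le\alpha':=(b_i+\kappa)/T,\\ D(\pi\|\pi^\circ)&\le\gamma:=(a_i+b_i+\kappa)/T.\end{aligned}\tag{11}$$
Indeed, the conditional law of $(S,A,\mathbf X,\mathbf Y)$ has density at most $e^{a_i}/p_i$ with respect to the $T$-sample version of $\pi^\circ$. Given $(S,A)$, that reference law is a product over samples. Superadditivity and convexity of relative entropy give the first line. The other two follow in the same way. By (7), $\gamma=O(i\lambda/T)\to0$.

**Step 2: one law close to both hypotheses.** Let $M$ be a uniform $m$-subset of $S$ containing $A$, and let $U=(Y,X_{S\setminus M})$. All sets of variables are listed in random order.

The set $S\setminus M$ is a uniform $(K-m)$-subset of $S\cap S'$. Exchanging $S$ and $S'$ therefore shows that $(U,X_A)$ and $(U,X_B)$ have the same law $P$ under $\pi$. Let $P'$ be the law of $(U,X_B)$ when $M$ is instead a uniform $m$-subset of $S$, chosen independently of everything else.

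Let $P_1$ be the law of $(U_m,X_m,\dots,X_{m-i+1})$ in the original model, and let $P_0=\mathrm{law}(U_m)\times Q^i$. Data processing in (11) gives
$$D(P\|P_1)\le\alpha,\qquad D(P'\|P_0)\le\alpha'.$$
By the chain rule, the conditional law of $A$ given $(S,B,X,Y)$ has expected divergence at most $\gamma$ from uniform. Apply Lemma V.4 to it, with $\Gamma=\sqrt{m/i}\to\infty$. This gives $h^2(P,P')=o(\gamma)$. Lemma V.3(b), with $\omega$ arbitrarily small, then gives
$$G:=g_s(P_1,P_0)\le(1-s)\alpha+s\alpha'+o(\gamma).\tag{12}$$

**Step 3: from $i$ variables to one.** We now work in the original model. Put $R_j=w_{m-j}/w_m$ and $V_j=R_j^{-s}$. Let $g(U_n)=1-\mathbb E[r_n^{-s}\mid U_n]\ge0$. Since $\mathbb E[V_{j+1}\mid U_{m-j}]=V_j(1-g(U_{m-j}))$,
$$G=1-\mathbb EV_i=\sum_{j<i}\mathbb E[V_j\,g(U_{m-j})].$$

Given $U_n$, the $n$ hidden variables are exchangeable. Superadditivity of divergence from $Q^n$, followed by Lemma III.2, gives
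$$g(U_n)\le\mathbb E[\log r_n\mid U_n]\le\tfrac1n\mathbb E[\log(w_0/w_n)\mid U_n]\le\ell/n+z_n,$$
where $z_n\ge0$ and $\mathbb Ez_n\le\zeta$.

Fix $\omega\in(0,1)$. On the event $V_j<1-\omega$ we have $R_j>1/(1-\omega)$, and so $R_j\le C\psi_s(R_j)$. Hence
$$\mathbb P(V_j<1-\omega)\le C\,\mathbb E_{P_0}\psi_s(R_j)=C(1-\mathbb EV_j)\le CG.$$
Now use $V_j\ge1-\omega-\mathbf 1\{V_j<1-\omega\}$ and $g_{m-j}(s)\ge g_m(s)$ to obtain
$$G\ge(1-\omega)\,i\,g_m(s)-C\frac{i\ell}{m-i}\,G-i\zeta.$$
By (7), $i\ell/(m-i)\to0$. Since $\omega$ is arbitrary, $i\,g_m(s)\le(1+o(1))G+2i\zeta$.

Combining this with (12) and (5) gives $Tg_m(s)\le\tau(s)+\kappa/i+o(\lambda)$. In particular $g_m(s)\to0$, so $c_m(s)=(1+o(1))g_m(s)$. This proves (10). ∎

*Proof of Theorem V.1.* We may take $T=\lceil(1+\varepsilon)T^*\rceil$. Let $\rho$ be the value of $s$ given by Lemma III.1 for $\varepsilon'=\varepsilon/4$, and let $\delta=\varepsilon\rho/16$. We show that $p_i\le2e^{-ci\Lambda}$ for all $i\ge1$, with a constant $c>0$. This suffices, since $\Lambda\to\infty$.

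**Large $i$.** We have
$$TE_i(\rho)\ge(1+\varepsilon/2)\rho i\Lambda,\qquad a_i+\rho b_i\le\rho i\Lambda+2i(\delta\Lambda+1).$$
Lemma V.1 gives $p_i\le2e^{-\varepsilon\rho i\Lambda/4}$ for large $N$.

**Local $i$.** Let $\eta=\varepsilon/40$, $m=\lceil ie^{\eta u}\rceil$ and $i'=\lceil ie^{2\eta u}\rceil\le K$. Since $T\ge(1+\varepsilon)T_{i'}$, inequality (5) at $i'$ provides an $s$ with
$$TC_{i'}(s)/i'\ge(1+\varepsilon/2)(1-3\eta)\tau(s)\ge(1+\varepsilon/3)\tau(s).$$
Here $\tau$ still refers to $i$. By (6) and (7), we may take $s\in[s_0,1-s_0]$ for a constant $s_0>0$, at the cost of replacing $\varepsilon/3$ by $\varepsilon/4$. Moreover, $C_{i'}(s)\le I_m+i'c_m(s)$. There are two possibilities.

If $TI_m\ge i'$, then $TI_i\ge(i/m)TI_m\ge ie^{\eta u}/2$. By (4) and (7), $TE_i(1)\ge3i\log N$ for large $N$. Lemma V.1 gives $p_i\le2N^{-i}$, and $\Lambda=O(\log N)$.

If $TI_m<i'$, then $Tc_m(s)\ge(1+\varepsilon/4)\tau(s)-1$. Lemma V.2 and (7) give $p_i\le e^{-i\varepsilon\delta\Lambda/5}$. ∎

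### A. Models with Latent Coefficients

Let $K=N^{\theta+o(1)}$ with $0<\theta<1$. Give each $k\in S$ an unknown label $\beta_k$, the same in all samples. The labels are IID with a fixed law $p$ of full support on $\{1,\dots,q\}$. The channel now acts on the pairs $(X_k,\beta_k)_{k\in S}$ and is invariant under their permutations. The goal is still to recover $S$.

Call the vector of label counts *typical* if each entry is within $K^{2/3}$ of its mean. Condition on the labels, and hide $n_v$ variables of each label $v$. Write $n=(n_1,\dots,n_q)$ and $|n|=\sum_vn_v$. Let $I_n$ be the information of the hidden variables given the others. Let $c^v_n(s)$ be the exponent of the membership test for a hidden variable with label $v$. Assume the following along every sequence of typical counts.

- (L1) $\mathbb Ee^{\imath/L}\le2$ for a constant $L$, and $c_n^v(1/2)=O(1/K)$.
- (L2) If $|n|=o(K)$, then $I_n\to0$. If also $n_v\to\infty$, then $Kc_n^v(s)\to c^v(s)>0$ for each $s\in(0,1)$.
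- (L3) For each nonempty set $\mathcal A$ of labels, the information obtained by hiding exactly the variables with labels in $\mathcal A$ tends to a limit $I_{\mathcal A}>0$.

**Theorem V.2.** *Under (L1)–(L3), a threshold for recovering $S$ is*
$$K\log N\cdot\max\left\{\max_{\mathcal A}\frac{(1-\theta)\,p(\mathcal A)}{I_{\mathcal A}},\ \ \max_v\inf_{0<s<1}\frac{(1-s)\theta+s}{c^v(s)}\right\}.\tag{13}$$

The proof is in Appendix C. The entropy of the labels, which is added to the numerator in [1], does not enter (13).

### B. Discussion

**Intermediate scales.** Take noiseless group testing with $K=N^{\theta+o(1)}$ and Bernoulli$(\nu/K)$ variables. Attach an independent uniform bit to each variable. Let each sample also reveal the parity of the $K$ relevant bits with probability $N^a/K$, where $0<a<\theta$.

This leaves $c_m$ unchanged for $m\ge2$. It adds a term of order $N^a/K$ to $c_1(s)$. By the computation in Section VII-B, formula (2) gives
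$$T^*\sim\max\Big\{\frac{1-\theta}{H_b(e^{-\nu})},\ \frac{\theta-a}{\nu e^{-\nu}}\Big\}K\log N.$$
The second term comes from $i=N^{a+o(1)}$, while $T_1$ is negligible.

**Condition (H1) cannot be deleted.** Let $K=\lfloor\sqrt N\rfloor$, and let the variables be uniform modulo $\lceil e^{\log^2N}\rceil$. Let $Y$ be their sum over $S$, erased with probability $1/2$. Then (H2) holds.

A union bound shows that $(1+\varepsilon)T_K=O(K/\log N)$ samples suffice. But $c_m=0$ for $m\ge2$ and $c_1\le\log2$, so $T^*\ge T_{\lfloor K/2\rfloor}=\Omega(K)$. Thus (2) is false without some hypothesis. We do not know the weakest one.

**What is not covered.** Theorem V.2 is less general in the channel than Theorems IV.1 and V.1, because (L2) excludes intermediate scales. It also does not treat continuous coefficients, which [1] allows. We make no claim of computational efficiency.

## VI. Applications with Linear Observations

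Let the variables and the noise $\xi$ be standard Gaussian, and consider
$$Y=Z+\sigma\xi,\qquad Z=K^{-1/2}\sum_{k\in S}\beta_kX_k,$$
with $\sigma>0$ fixed. The unknown $\beta_k$ are IID with law $p$ on a fixed finite set of nonzero reals. Let $v_{\min}$ be the least absolute value in this set. For a subset $\mathcal A$, put $\nu_{\mathcal A}=\sum_{v\in\mathcal A}p_vv^2$.

**Theorem VI.1.** *For $K=N^{\theta+o(1)}$ with $0<\theta<1$, a threshold is*
$$K\log N\cdot\max\left\{\max_{\mathcal A}\frac{2(1-\theta)\,p(\mathcal A)}{\log(1+\nu_{\mathcal A}/\sigma^2)},\ \ \frac{2\sigma^2(1+\sqrt\theta)^2}{v_{\min}^2}\right\}.$$

This is Theorem VII.1 below with $f$ the identity.

**Remark VI.1.** The proofs of Theorems IV.1 and V.1 need (H1) only for Lemma III.1 and for the bound $\operatorname{Var}\imath=O(I)$. Both also hold at unbounded SNR. For $Y=\sqrt\gamma\sum_{k\in S}X_k+\xi$ and $x_m=\gamma/(1+m\gamma)$, Gaussian integration gives
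$$E_i(\rho)=\frac\rho2\log\Big(1+\frac{i\gamma}{1+\rho}\Big)\ge\frac{\rho}{1+\rho}\,\frac iKI,$$
$$c_m(s)=\tfrac12\big[\log(1-s^2x_m)-s\log(1-x_m)\big]\ge s(1-s)(I_m-I_{m-1}),$$
and $\operatorname{Var}\imath\le2I$. So for $K=N^{\theta+o(1)}$, formula (2) is the threshold at every SNR between $N^{-O(1)}$ and $N^{O(1)}$.

## VII. Applications with Nonlinear Observations

Throughout this section, $K=N^{\theta+o(1)}$ with $0<\theta<1$.

### A. Binary and General Regression

Keep the model of Section VI, but observe $Y=f(Z+\sigma\xi)$. The function $f$ is fixed, measurable and not almost everywhere constant. Let $Z_{\mathcal A}$ and $Z_{\mathcal A^c}$ be independent centered Gaussians with variances $\nu_{\mathcal A}$ and $\nu_{\mathcal A^c}$. With $Z=Z_{\mathcal A}+Z_{\mathcal A^c}$, define the positive constants
$$I_{\mathcal A}=I(Z_{\mathcal A};Y\mid Z_{\mathcal A^c}),\qquad\mathcal J=\sigma^{-2}\,\mathbb E\big[\mathbb E[\xi\mid Z,Y]^2\big].$$
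The constant $\mathcal J$ is the average Fisher information of $Y$ about $Z$.

**Theorem VII.1.** *A threshold is*
$$K\log N\cdot\max\left\{\max_{\mathcal A}\frac{(1-\theta)\,p(\mathcal A)}{I_{\mathcal A}},\ \ \frac{2(1+\sqrt\theta)^2}{\mathcal J\,v_{\min}^2}\right\}.$$

For noisy 1-bit compressive sensing, $\mathcal J=\sigma^{-2}\,\mathbb E\big[\varphi(Z/\sigma)^2/(F(Z/\sigma)F(-Z/\sigma))\big]$. Here $\varphi$ and $F$ are the standard normal density and distribution function.

*Proof.* Condition (L1) and the first part of (L2) follow by data processing from the Gaussian case $f=\mathrm{id}$. Condition (L3) holds because the Gaussian variances converge and the corresponding density ratios tend to $1$ in $L^2$.

Now let $|n|=o(K)$ and $y=v/\sqrt K$. Let $Z'$ be the revealed part of $Z$, let $X$ be the tested variable, and put $\tilde Y=Z+\sigma\xi$. Under the two hypotheses, $\tilde Y-Z'$ is respectively $yX+\mathcal N(0,\sigma_n^2)$ and $\mathcal N(0,\sigma_n^2+y^2)$, where $\sigma_n\to\sigma$.

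Let $\rho_1$ and $\rho_0$ be the two densities of $(Z',X,\tilde Y)$ with respect to their common Gaussian limit. Under that limit, $\tilde Y=Z'+\sigma\xi$. Direct calculation shows that $\rho_0\to1$ and $(\rho_1-\rho_0)/y\to X\xi/\sigma$ in $L^2$. It also shows that $(\rho_1-\rho_0)^2/(y^2\rho_0)$ is bounded in $L^2$.

Passing from $\tilde Y$ to $Y$ replaces the densities by their conditional expectations given $(Z',X,Y)$. The $L^2$ limits pass through conditional expectation, and uniform integrability is preserved by Jensen's inequality. We have $\psi_s(r)\le(r-1)^2$, and $\psi_s(r)\sim s(1-s)(r-1)^2/2$ as $r\to1$. It follows that
$$c^v(s)=s(1-s)v^2\mathcal J/2.$$
Finally, $\inf_s\big(\theta/s+1/(1-s)\big)=(1+\sqrt\theta)^2$. Apply Theorem V.2. ∎

### B. Group Testing

Let the variables be Bernoulli$(\nu/K)$, with $\nu>0$ fixed. A test containing $j$ defectives has outcome law $V(\cdot\mid j)$ on a finite alphabet. These laws are fixed and not all equal, but otherwise arbitrary. Let $\Pi\sim\mathrm{Poisson}(\nu)$ and $Y\sim V(\cdot\mid\Pi)$. Put
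$$g(s)=1-\mathbb E\sum_yV(y\mid\Pi+1)^{1-s}\,V(y\mid\Pi)^s.$$

**Theorem VII.2.** *A threshold is*
$$K\log N\cdot\max\left\{\frac{1-\theta}{I(\Pi;Y)},\ \ \inf_{0<s<1}\frac{(1-s)\theta+s}{\nu\,g(s)}\right\}.$$

*Proof.* We check (L1)–(L3) with $q=1$. Put $x=\nu/K$ and $V_m(\cdot\mid j)=\mathbb EV(\cdot\mid j+\mathrm{Bin}(m,x))$. Average over the revealed count $j\sim\mathrm{Bin}(K-m,x)$, and split according to the value of the tested variable:
$$g_m(s)=x\,\mathbb Eg_s\big(V_{m-1}(\cdot\mid j+1),V_m(\cdot\mid j)\big)+(1-x)\,\mathbb Eg_s\big(V_{m-1}(\cdot\mid j),V_m(\cdot\mid j)\big).$$
By data processing, the second term is at most
$$(1-x)\,\chi^2\big(\mathrm{Bin}(m-1,x)\,\|\,\mathrm{Bin}(m,x)\big)=x/m.$$
So $g_m(s)\le2x$, and $Kc_m(s)\to\nu g(s)$ when $m\to\infty$ with $m=o(K)$.

Also, $I_m\le H(\mathrm{Bin}(m,x))\to0$ for $m=o(K)$, and $I\to I(\Pi;Y)$. The exponential moment bound follows from Remark III.1. Apply Theorem V.2. ∎

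For noiseless tests, $g(s)=e^{-\nu}$, and we recover the threshold of [11], [12]. For symmetric noise we obtain a one-parameter expression for the Bernoulli threshold of [13].

Now suppose a test is positive when it contains at least $d$ defectives, and its outcome is flipped with probability $\rho\in(0,1/2)$. Then
$$g(s)=\mathbb P(\Pi=d-1)\big[1-\rho^{s}(1-\rho)^{1-s}-\rho^{1-s}(1-\rho)^{s}\big].$$
This settles noisy threshold group testing under the Bernoulli design.

## VIII. Conclusions

Under (H1) and (H2), formula (2) is the exact sample complexity of support recovery from a symmetric channel with IID variables. It extends the mutual information formula from fixed to growing sparsity, and it contains the known thresholds for Bernoulli group testing. An equally general formula for latent coefficients remains open, as does the extension to designs that are not IID.

## Appendix

### A. Proofs of Lemmas III.1 and III.2

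*Proof of Lemma III.1.* For $0<s\le1$, the quantity $e^{-sx}-1+sx$ is at most $s^2x^2/2$ when $x\ge0$. It is at most $s^2(e^{-x}-1+x)$ when $x<0$. Since $\mathbb Ee^{-\imath}\le1$, condition (H1) gives
$$1-\mathbb Ee^{-s\imath}\ge sI\big(1-s(1+B_0/2)\big).\tag{14}$$

We first bound $E_i(s)$. Let $\mathbb P_0=P_Y\times Q^K$. Let $f_m$ be the integral of $w_0^{1/(1+s)}$ over the first $m$ variables, and put $F_m=\mathbb E_0f_m^{1+s}=e^{-E_m(s)}$.

The functional $Z\mapsto\mathbb EZ^{1+s}-(\mathbb EZ)^{1+s}$ is convex on nonnegative random variables for $0\le s\le1$ [27]. The difference $F_{m-1}-F_m$ is the average of this functional, taken in $X_m$, at $f_{m-1}$. Integrating out one more variable can only decrease it. By symmetry, $F_{m-1}-F_m$ is therefore nonincreasing in $m$.

We have $F_0=1$. Jensen's inequality, applied conditionally on $Y$, gives $F_K\le\mathbb Ee^{-s\imath}$. Thus
$$E_i(s)\ge1-F_i\ge\tfrac iK\big(1-\mathbb Ee^{-s\imath}\big),$$
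and (14) applies.

We now bound $C_K(s)$. Reveal the variables in the order $m=K,K-1,\dots$. Let $\mathcal H$ be the event that some $w_m\le e^{-1/\sqrt s}$. Let $m^*$ be the first such index, with $m^*=0$ off $\mathcal H$.

Before stopping, $w_m^{-s}\le e^{\sqrt s}$. Telescoping as in Step 3 of Lemma V.2 gives
$$1-\mathbb Ew_{m^*}^{-s}\le e^{\sqrt s}\,C_K(s).$$
On the other hand,
$$\mathbb Ew_{m^*}^{-s}\le\mathbb Ee^{-s\imath}+\mathbb E_0[w_{m^*}^{1-s};\mathcal H]\le\mathbb Ee^{-s\imath}+e^{-(1-s)/\sqrt s}\,\mathbb P_0(\mathcal H).$$
Under $\mathbb P_0$, the process $w_m\log w_m-w_m+1$ is a nonnegative submartingale with final mean $I$. It exceeds $1/4$ when $w_m\le1/e$. Doob's inequality gives $\mathbb P_0(\mathcal H)\le4I$. Combining these bounds with (14), and taking $s$ small, proves the claim. ∎

*Proof of Lemma III.2.* Each of $w''/w'$, $w'/w_0$ and $1/w''$ has mean at most $1$. Write
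$$\Delta=\imath+\log(w'/w_0)-\log w''.$$
Markov's inequality applied to the three terms gives the tail bound. Integrating it gives $\mathbb E[\Delta^2;\Delta>\ell]\le C\ell^2(N+1/I)^{-10}\le\zeta$, since $\ell=N^{o(1)}$.

Put $d=1-\mathbb Ee^{-\Delta}\ge0$. Then
$$\mathbb E\Delta=\mathbb E[\Delta-1+e^{-\Delta}]+d,\qquad2(1-\mathbb Ee^{-\Delta/2})=\mathbb E(1-e^{-\Delta/2})^2+d.$$
For $x\le\ell$ we have
$$x-1+e^{-x}\le C\ell\,(1-e^{-x/2})^2,\qquad x^2\le C\ell\,(x-1+e^{-x}).$$
These give the other two inequalities.

For the first bound in (4), take $\Delta=\log r_m$ and sum over $m\le i$. For the second, take $\Delta=\log(w_0/w_i)$. Since $\int(w_0/w_i)^{1/2}dQ^i\le1$, we have $e^{-E_i(1)}\le\mathbb Ee^{-\Delta/2}$, and the bound follows. ∎

### B. Proofs of Lemmas V.3 and V.4

*Proof of Lemma V.3.* The first inequality in (a) is the weighted AM–GM inequality. With $R=dP_1/dP_0$,
$$\Phi(P_1)=\mathbb E_{P_0}\big[(1-s)R+s-(1-s)Re^{-s\phi}-se^{(1-s)\phi}\big].$$
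Where there is no clipping, the integrand equals $\psi_s(R)$. The two subtracted terms total at most $Re^{-s\Gamma}$ if $R>e^\Gamma$, and at most $e^{-(1-s)\Gamma}$ if $R<e^{-\Gamma}$. So the integrand is always at least $(1-e^{-s_0\Gamma}/s_0)\psi_s(R)$.

Choose $\Gamma$ so that $\Phi(P_1)\ge(1-\omega/2)g$. We also have $\mathbb E_{P_1}\phi^2\le Cg$, because $R\phi^2\le C(\sqrt R-1)^2$.

The identity $P-P'=2\sqrt{P'}(\sqrt P-\sqrt{P'})+(\sqrt P-\sqrt{P'})^2$ shows that, for bounded $f$ and $\omega'>0$,
$$|\mathbb E_Pf-\mathbb E_{P'}f|\le\omega'\,\mathbb E_{P'}f^2+(2/\omega'+2\|f\|_\infty)\,h^2(P,P').\tag{15}$$
Apply (15) to $P$ and $P_1$, with $f=1-e^{-s\phi}$ and $\omega'$ small. Since $|f|\le e^\Gamma|\phi|$, this proves (a).

For (b), use $D(P\|P_1)\ge\mathbb E_Pf-\mathbb E_{P_1}(e^f-1)$ with $f=-s\phi$. Use the corresponding bound for $D(P'\|P_0)$ with $f=(1-s)\phi$. Together they give
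$$(1-s)D(P\|P_1)+sD(P'\|P_0)\ge\Phi(P_1)-|\mathbb E_{P'}\phi-\mathbb E_P\phi|.$$
By (15), the last term is at most $\omega'\mathbb E_P\phi^2+Ch^2(P,P')$. Moreover,
$$\mathbb E_P\phi^2\le2\,\mathbb E_{P_1}\phi^2+4\Gamma^2h^2(P,P_1)\le C\big(g+D(P\|P_1)\big),$$
with a constant independent of $\omega'$. Taking $\omega'$ small proves (b). ∎

*Proof of Lemma V.4.* Let $f$ be the density of $A$ with respect to the uniform law. The density $\bar f(M)$ of $M$ is the average of $f$ over the $i$-subsets of $M$.

This averaging contracts variance by a factor at most $i/m$. To see this, recall that the walk on $j$-subsets that swaps a random member with a random non-member has second eigenvalue $1-K/(j(K-j))$ [28]. Adding a random element and then deleting a random element is the same walk with holding probability $1/(j+1)$. Its second eigenvalue is therefore at most $j/(j+1)$. Multiply these factors over $i\le j<m$.

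Write $f=f_1+f_2$ with $f_1=\min(f,\Gamma)$. Put $\mu=\mathbb Ef_2$ and $d=\mathbb E[f\log f-f+1]$, the divergence in the lemma. Pointwise comparison gives
$$\mu\le d/(\log\Gamma-1),\qquad\mathbb E(f_1-1)^2\le2\Gamma d.$$
Now use $(\sqrt x-1)^2\le2|x-y|+2(y-1)^2$ with $x=\bar f$ and $y=\bar f_1+\mu$. The squared Hellinger distance is at most $2\mu+(i/m)\operatorname{Var}f_1$, which proves the lemma. ∎

### C. Proof of Theorem V.2

The label counts are typical whp, so we condition the prior on this event. Set $\beta_k=0$ for $k\notin S$. By (L1) and the proof of Lemma III.2, every log-ratio formed with the labels known satisfies $\mathbb E\Delta^2=O(1)$ and $\mathbb Ee^{-\Delta}\le1$.

**Necessity.** Reveal the label counts, together with the positions and labels of the members of $S$ whose labels are outside $\mathcal A$. Apply (8) to the remaining members, with the information density conditioned on all labels. Chebyshev's inequality gives the first term of (13).

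If $\mathcal A=\{v\}$, the remaining problem is a model of Section III, whose outcome includes the revealed variables. It satisfies (H1) and (H2). For $i=\lceil\log N\rceil$, conditions (L1) and (L2) give $KC_i(s)/i\to c^v(s)$. By concavity the convergence is locally uniform in $s$, and (6) handles the endpoints. Theorem IV.1 gives the second term of (13).

**Sufficiency.** Let $T$ be $1+\varepsilon$ times (13), rounded up, so that $T\asymp K\log N$. By (L2) and monotonicity in $n$, we can choose $s_v\in(0,1)$ and a small constant $\omega_0>0$ with the following property. For large $N$ and $|n|\le3\omega_0K$, the information $I_n$ is below any prescribed constant, and if $n_v\ge1$ then
$$Tc^v_n(s_v)\ge(1+\varepsilon/2)\big((1-s_v)\theta+s_v\big)\log N.\tag{16}$$
Let $\mathcal D_j=(\mathbf Y,\mathbf X_1,\dots,\mathbf X_j)$. Let $G_j$ consist of the label counts and $\beta_1,\dots,\beta_j$. We consider $(1-2\omega_0)N\le j\le(1-\omega_0)N+1$. The vector $n$ counting the members of $S$ outside $[j]$ is a function of $G_j$. Whp it satisfies $|n|\le3\omega_0K$ and $\min_vn_v\ge1$.

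**Step 1: approximate recovery from $\mathcal D_j$.** For $A\subset S\cap[j]$, let $n(A)$ be its vector of label counts. Its information given the other members in $[j]$ is $f(A)=I_{n+n(A)}-I_n$. We claim that
$$Tf(A)\ge(1+\varepsilon/2)|A|\log(N/K).$$
Both sides vanish at $A=\emptyset$. If $A$ consists of all members in $[j]$ with labels in $\mathcal A$, then $f(A)\ge I_{\mathcal A}-I_n-o(1)$, so the claim holds for small $\omega_0$. The difference of the two sides is concave in each coordinate of $n(A)$. It is therefore minimized at one of these vertices, which proves the claim.

Fix $\vartheta>0$, and put $C_1=\log(2q)+2$. Following the threshold decoder of [2], accept a candidate value of $G_j$ if both conditions below hold:

- Its support has at least $Kj/N-K^{2/3}$ elements.
- For every subset $A$ of its support with $|A|\ge\vartheta K$, its likelihood exceeds $(N/K)^{|A|}e^{C_1K}$ times its likelihood with $A$ hidden.

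There are at most $(N/K)^ie^{(C_1-1/2)K}$ candidates with $i$ false positives. For $i\ge\vartheta K$, take $A$ to be these false positives. By Markov's inequality, such a candidate is accepted with probability at most $(N/K)^{-i}e^{-C_1K}$. So whp none of them is accepted.

The true value fails a given one of its at most $2^K$ likelihood conditions with probability $e^{-\Omega(T)}$. This follows from the claim and the bound $\mathbb Ee^{-s\Delta}\le e^{-s\mathbb E\Delta+O(s^2)}$. Hence the true value is accepted whp.

Since $\vartheta$ is arbitrary, $S\cap[j]$ can be estimated with $o(K)$ expected errors. By symmetry and Fano's inequality, uniformly in $j$ and $k\le j$,
$$H(\beta_k\mid\mathcal D_j)=o(K\log N/N),\qquad H(G_j\mid\mathcal D_j)=o(K\log N).$$

**Step 2: predicting a withheld column.** The chain rule gives
$$I(G_j;\mathbf X_{j+1},\beta_{j+1}\mid\mathcal D_j)=H(G_j\mid\mathcal D_j)-H(G_{j+1}\mid\mathcal D_{j+1})+H(\beta_{j+1}\mid\mathcal D_{j+1}).$$
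Average this over the range of $j$. Since $\mathbb P(\beta_{j+1}=v)\asymp K/N$, we find $j\le(1-\omega_0)N$ such that, for every label $v$,
$$I(G_j;\mathbf X_{j+1}\mid\mathcal D_j,\beta_{j+1}=v)=o(\log N).\tag{17}$$

Fix $v$, and put $s=s_v$. Given $(G_j,\mathcal D_j)$, each withheld column with label $v$ has the same product law $P=\bigotimes_tP_t$. Each irrelevant withheld column has law $Q^{\otimes T}$. Given $G_j$, the terms $g_s(P_t,Q)\in[0,1]$ are IID. By (16) and Chebyshev's inequality, whp
$$\sum_tg_s(P_t,Q)\ge(1+\varepsilon/3)\big((1-s)\theta+s\big)\log N.\tag{18}$$

Let $\bar P$ be the law of $\mathbf X_{j+1}$ given only $\mathcal D_j$ and $\beta_{j+1}=v$. The decoder knows $\bar P$. Conditioning on $\beta_{j+1}=v$ changes the law of $(G_j,\mathcal D_j)$ by the density $n_v/\mathbb En_v$, which tends to $1$ in $L^1$. So (17) shows that whp $D(P\|\bar P)\le\vartheta_N^2\log N$, for some $\vartheta_N\to0$ with $\vartheta_N\log N\to\infty$.

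By the chain rule and Markov's inequality, a sample $x$ from $P$ then satisfies, with probability at least $1/2$,
$$\frac{dP}{d\bar P}(x)\le N^{\vartheta_N},\qquad\sum_th^2\big(P_t,\bar P(\cdot\mid x_{<t})\big)\le\vartheta_N\log N.$$
The set of such $x$ has $\bar P$-measure at least $N^{-\vartheta_N}/2$. The decoder draws $\lceil N^{2\vartheta_N}\rceil$ samples $x$ from $\bar P$ and lists the sequences $P'_t=\bar P(\cdot\mid x_{<t})$. Whp, this list of size $N^{o(1)}$ contains a sequence with $\sum_th^2(P_t,P'_t)=o(\log N)$.

**Step 3: testing the withheld columns.** For each listed sequence, let $\phi_t$ and $\Phi_t$ be given by Lemma V.3 with $(P_1,P_0)=(P'_t,Q)$. Declare a column $k>j$ relevant if, for some label and some listed sequence,
$$(1-s)\sum_t\phi_t(X_k^{(t)})\ge(1+\varepsilon/4)\log N+\sum_t\big(\mathbb E_Qe^{(1-s)\phi_t}-1\big).$$
By Markov's inequality, an irrelevant column passes each test with probability at most $N^{-1-\varepsilon/4}$. So whp no irrelevant column is declared relevant.

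Now take the good sequence from Step 2. Apply Lemma V.3(a) twice: first to compare $g_s(P'_t,Q)$ with $g_s(P_t,Q)$, and then to bound $\Phi_t(P_t)$. For small $\omega$, (18) gives
$$\sum_t\Phi_t(P_t)\ge(1-\omega)^2\sum_tg_s(P_t,Q)-o(\log N)\ge(1+\varepsilon/4)\big((1-s)\theta+s\big)\log N.$$
By the Chernoff bound, a column with label $v$ fails this test with probability at most
$$\exp\Big(\frac{s(1+\varepsilon/4)\log N-\sum_t\Phi_t(P_t)}{1-s}\Big)\le N^{-(1+\varepsilon/4)\theta}=o(1/K).$$
Thus whp all columns $k>j$ are classified correctly. At most $\lceil1/\omega_0\rceil$ blocks of size $N-j$ cover $[N]$. Repeating the procedure for each block recovers $S$ whp. ∎
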